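\documentclass[10pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[paper=a4paper, left=1.4in, right=1.4in, top=1.2in, bottom=1.5in]{geometry}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\scal}[2]{\left\langle #1, #2 \right\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\begin{center}
\begin{large}
ON THE STRONG B-INEQUALITY FOR UNCONDITIONAL MEASURES
\end{large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{footnotesize}
\begin{center}
\parbox{0.75\textwidth}{
\noindent\textbf{Abstract.}
We prove the strong B-inequality for all unconditional log-concave measures on $\R^n$ and all symmetric convex sets invariant under $n-2$ coordinate reflections, and we show that $n-3$ reflections do not suffice. Thus all unconditional log-concave measures on $\R^n$ have the strong B-property if and only if $n \leq 2$. We also characterise the planar convex bodies with this property, and find all dimensions in which sections of dilations of every unconditional body have log-concave volume.
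}
\end{center}

\bigskip

\noindent {\em 2020 Mathematics Subject Classification.} Primary 52A40; Secondary 52A39, 60E15

\noindent {\em Key words.} strong B-inequality, unconditional measure, mixed area, volume of sections
\end{footnotesize}

\bigskip

\section{Introduction}

For $t \in \R^n$ put $D_t = \diag(e^{t_1},\ldots,e^{t_n})$. A measure $\mu$ on $\R^n$ has the \emph{strong B-property} if the function
\begin{equation}\label{eq:B}
t \mapsto \mu(D_tK)
\end{equation}
is log-concave on $\R^n$ for every (origin) symmetric convex set $K$. We say that a convex body has the property if its uniform measure does. Known examples are the standard Gaussian measure \cite{CFM}, the symmetric exponential product measure \cite{ENT} and all rotationally invariant log-concave measures \cite{CR2}. Saroglou \cite{Sar1} showed that the property for cubes of all dimensions is equivalent to the logarithmic Brunn-Minkowski conjecture of \cite{BLYZ}. A proof of that conjecture appeared in the recent preprint \cite{OAI}. By \cite{Sar2}, it gives the log-concavity of \eqref{eq:B} along \emph{scalar} dilations for every even log-concave measure.

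For general diagonal dilations, evenness is not enough. Nayar and Tkocz \cite{NT} found a parallelogram without the strong B-property, and Cordero-Erausquin and Rotem \cite{CR1} found Gaussian examples. Neither type of example is \emph{unconditional}, that is invariant under all the coordinate reflections $x_j \mapsto -x_j$, whereas all the positive examples above are. Moreover, \eqref{eq:B} is log-concave when $\mu$ is log-concave and \emph{both} $\mu$ and $K$ are unconditional \cite{CFM}. It is therefore natural to ask whether every unconditional log-concave measure has the strong B-property. Such a theorem would contain all the positive results just listed, including the logarithmic Brunn-Minkowski inequality.

We answer this question by finding exactly how many reflection symmetries of $K$ are needed. Throughout, a log-concave measure is a finite measure with a log-concave density.

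\begin{theorem}\label{thm:main}
Let $n \geq 2$ and let $\mu$ be an unconditional log-concave measure on $\R^n$. If a symmetric convex set $K$ is invariant under $n-2$ of the coordinate reflections, then $t \mapsto \mu(D_tK)$ is log-concave on $\R^n$. In particular, every unconditional log-concave measure on $\R^2$ has the strong B-property.
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $n \geq 3$ and let $\mu$ be the uniform measure on $B_1^2 \times [-1,1]^{n-2}$. There is a symmetric convex set $K$, invariant under $n-3$ of the coordinate reflections, for which $t \mapsto \mu(D_tK)$ is not log-concave.
\end{theorem}

Here $B_p^n$ is the unit ball of $\ell_p^n$, so the body in Theorem \ref{thm:sharp} is just a box rotated by $45$ degrees in one coordinate plane.

The closest earlier results to Theorem \ref{thm:main} are the unconditional case from \cite{CFM} and the planar B-inequality for scalar dilations \cite{LB, Sar1, Sar2}. Lu \cite{Lu} proved the logarithmic Brunn-Minkowski inequality under the same hypothesis of $n-2$ reflections. The usual route from that inequality to the B-inequality is not available here: for an unconditional $L$, the logarithmic mean of $D_sL$ and $D_tL$ \emph{contains} $D_{(s+t)/2}L$, and the opposite inclusion would be needed. Our proof uses only mixed areas and Pr\'ekopa's theorem.

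For uniform measures the assumption of unconditionality is necessary. We also show that the strong B-property is almost never inherited by products.

\begin{theorem}\label{thm:bodies}
Let $L$ be a symmetric convex body in $\R^n$, $n \geq 2$.

(i) If $L$ has the strong B-property, then it is unconditional. For $n = 2$ the two conditions are equivalent.

(ii) If $L \times [-1,1]^2$ has the strong B-property, then $L$ is a box $\prod_{i=1}^n [-a_i,a_i]$.
\end{theorem}

For instance, the disc and the square have the property and their product does not.

The main theorem of \cite{NT} concerns sections: $t \mapsto \vol_H(D_tB_1^n \cap H)$ is log-concave for every subspace $H$. We determine when the cross-polytope can be replaced by an arbitrary unconditional body.

\begin{theorem}\label{thm:sections}
Let $1 \leq k \leq n-1$. The function $t \mapsto \vol_H(D_tL \cap H)$ is log-concave for all unconditional convex bodies $L$ in $\R^n$ and all $k$-dimensional subspaces $H$ if and only if $k = 1$ or $k = n-1$.
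\end{theorem}

It was conjectured in \cite{NT} that $L = B_p^n$ works for all $H$. This follows quickly from \cite{OAI} by known arguments, which we record in Section \ref{sec:sections} without claiming novelty. Theorems \ref{thm:main}--\ref{thm:sections} do not depend on \cite{OAI}. We have not been able to decide the stronger question of whether the uniform measure on $B_p^n$ has the strong B-property when $n \geq 3$ and $p \neq 2, \infty$.

\section{Proofs}

\subsection{Auxiliary results}

We write $|\cdot|$ for Lebesgue measure and $h_A$ for the support function of $A$. The mixed area of planar compact convex sets is defined by $|A+B| = |A| + 2V(A,B) + |B|$. We use the following standard facts (see \cite{Sch}). Mixed area is symmetric, and it is monotone and Minkowski linear in each argument. It satisfies $V(A,A) = |A|$, $V(TA,TB) = |\det T|\,V(A,B)$ for linear $T$, and Minkowski's inequality $V(A,B)^2 \geq |A||B|$. If $A$ is symmetric and $w^\perp$ denotes $w$ rotated by a right angle, then
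\begin{equation}\label{eq:zon}
V\Big(A, \sum_j [-w_j,w_j]\Big) = 2\sum_j h_A(w_j^\perp).
\end{equation}

The next lemma is the main step. Bounding the area of a symmetric polygon by means of a zonogon built from its edges is an idea we take from Burago and Ivanov \cite{BI}. What we add is a splitting of this zonogon into two summands, together with the reflection inequality \eqref{eq:reflect} between them.

\begin{lemma}\label{lm:key}
Let $L$ be an unconditional convex polygon, let $K$ be a symmetric convex polygon, both with nonempty interior, and put $M = L \cap K$. There are symmetric compact convex sets $P,Q \subset \R^2$ and a linear function $\ell$ on $\R^2$ such that
\begin{equation}\label{eq:total}
V(L,P) + V(K,Q) = |M|,
\end{equation}
and for all symmetric compact convex sets $L',K' \subset \R^2$ and all $t \in \R^2$,
\begin{equation}\label{eq:tangent}
|D_tL' \cap K'| \leq \frac{e^{\ell(t)}}{|M|}\big(V(L',P) + V(K',Q)\big)^2.
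\end{equation}
\end{lemma}

\begin{proof}
Choose one edge from each pair of opposite edges of $M$, and let $2w_1,\ldots,2w_m$ be the corresponding edge vectors. Then $M = \sum_j [-w_j,w_j]$. Every edge of $M$ lies on the line of an edge of $L$ or of $K$. Hence we can partition $\{1,\ldots,m\} = I \cup J$ so that $h_M(w_j^\perp) = h_L(w_j^\perp)$ for $j \in I$ and $h_M(w_j^\perp) = h_K(w_j^\perp)$ for $j \in J$. Define
\[
P = \sum_{j \in I} [-w_j,w_j], \qquad Q = \sum_{j \in J} [-w_j,w_j],
\]
where an empty sum is $\{0\}$. Then $M = P+Q$. By \eqref{eq:zon}, $V(M,P) = V(L,P)$ and $V(M,Q) = V(K,Q)$. Adding these gives \eqref{eq:total}.

Let $\sigma = \diag(1,-1)$. Since $M \subset L = \sigma L$,
\[
V(M,\sigma P) \leq V(L,\sigma P) = V(L,P) = V(M,P).
\]
Substituting $M = P+Q$, this reads
\[
V(P,\sigma P) + V(Q,\sigma P) \leq |P| + V(Q,P).
\]
Minkowski's inequality gives $V(P,\sigma P) \geq \sqrt{|P||\sigma P|} = |P|$. Therefore
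\begin{equation}\label{eq:reflect}
V(Q,\sigma P) \leq V(Q,P).
\end{equation}

Consider the function $\varphi(a) = V(Q,\diag(a_1,a_2)P)$, $a \in \R^2$. By \eqref{eq:zon} it is a seminorm. So there is $b \in \R^2$ such that
\[
|b_1a_1 + b_2a_2| \leq \varphi(a) \quad \text{for all } a, \qquad b_1+b_2 = \varphi(1,1) = V(Q,P).
\]
By \eqref{eq:reflect}, $|b_1-b_2| \leq \varphi(1,-1) \leq b_1+b_2$. This means that $b_1,b_2 \geq 0$.

Now let
\[
Z_t = Q + \frac{D_tP}{\det D_t} = Q + \diag(e^{-t_2},e^{-t_1})P.
\]
We have
\begin{align*}
|Z_t| &= |Q| + 2\varphi(e^{-t_2},e^{-t_1}) + |P|e^{-t_1-t_2} \\
&\geq |Q| + 2b_1e^{-t_2} + 2b_2e^{-t_1} + |P|e^{-t_1-t_2}.
\end{align*}
The four coefficients on the right are nonnegative and add up to $|P+Q| = |M|$. The AM-GM inequality thus yields
\begin{equation}\label{eq:Z}
|Z_t| \geq |M|e^{-\ell(t)}, \qquad \text{where } \ \ell(t) = \frac{(2b_2+|P|)t_1 + (2b_1+|P|)t_2}{|M|}.
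\end{equation}
Finally, let $M' = D_tL' \cap K'$. By linearity and monotonicity,
\[
V(M',Z_t) \leq V(K',Q) + \frac{V(D_tL',D_tP)}{\det D_t} = V(K',Q) + V(L',P).
\]
Combining this with $|M'| \leq V(M',Z_t)^2/|Z_t|$ and \eqref{eq:Z} gives \eqref{eq:tangent}.
\end{proof}

The bound \eqref{eq:tangent} is log-linear in $t$, and its square root is Minkowski linear in $(L',K')$. This gives a joint concavity statement.

\begin{lemma}\label{lm:joint}
Let $L_0,L_1,K_0,K_1$ be nonempty compact convex sets in $\R^2$, with $L_0,L_1$ unconditional and $K_0,K_1$ symmetric. For $s,t \in \R^2$ and $\lambda \in (0,1)$ put
\[
L = (1-\lambda)L_0 + \lambda L_1, \qquad K = (1-\lambda)K_0 + \lambda K_1, \qquad r = (1-\lambda)s + \lambda t.
\]
Then
\[
|D_rL \cap K| \geq |D_sL_0 \cap K_0|^{1-\lambda}\,|D_tL_1 \cap K_1|^{\lambda}.
\]
\end{lemma}

\begin{proof}
Replacing $L_i$ by $D_rL_i$ and $s,t$ by $s-r,t-r$, we may assume that $r = 0$. Each of the four sets is the intersection of a decreasing sequence of polygons with nonempty interior and the same symmetries. All the areas in the statement converge along such sequences, so we may assume that the four sets are such polygons.

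Apply Lemma \ref{lm:key} to $L$ and $K$, and put $m_i = V(L_i,P) + V(K_i,Q)$. By \eqref{eq:total}, $(1-\lambda)m_0 + \lambda m_1 = |M|$. Also $(1-\lambda)\ell(s) + \lambda\ell(t) = 0$. Hence \eqref{eq:tangent} and the AM-GM inequality give
\[
|D_sL_0 \cap K_0|^{1-\lambda}\,|D_tL_1 \cap K_1|^{\lambda} \leq \frac{(m_0^{1-\lambda}m_1^{\lambda})^2}{|M|} \leq |M|. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We apply Lemma \ref{lm:joint} in planar fibres. The remaining variables are handled by the exponential substitution of \cite{CFM}, and the density by passing to level sets, as in \cite{Sar2}.

We may assume that the density $f$ of $\mu$ is upper semicontinuous and unconditional, so that its level sets $\{f \geq e^{-a}\}$ are compact, convex and unconditional. We may also assume that $K$ is compact: take its closure, intersect with a large centred ball and pass to the limit. Let $K$ be invariant under the reflections in the coordinates $3,\ldots,n$. Write $x = (z,y)$ and $t = (t',t'')$ in $\R^2 \times \R^{n-2}$. For $u \in \R^{n-2}$ let $e^u = (e^{u_j})_j$, and for $a \in \R$ define
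\[
L(u,a) = \{z \in \R^2, \ f(z,e^u) \geq e^{-a}\}, \qquad K(u) = \{z \in \R^2, \ (z,e^u) \in K\}.
\]
The sets $L(u,a)$ are unconditional. The sets $K(u)$ are symmetric, because $(z,y) \in K$ implies $(-z,-y) \in K$ and then $(-z,y) \in K$.

Let $u = (1-\lambda)u^0 + \lambda u^1$ and $a = (1-\lambda)a^0 + \lambda a^1$. We claim that
\begin{equation}\label{eq:fibres}
\begin{split}
(1-\lambda)K(u^0) + \lambda K(u^1) &\subset K(u), \\
(1-\lambda)L(u^0,a^0) + \lambda L(u^1,a^1) &\subset L(u,a).
\end{split}
\end{equation}
Indeed, if $z$ belongs to the first sum, then $(z,y) \in K$ for $y = (1-\lambda)e^{u^0} + \lambda e^{u^1}$. We have $0 \leq e^u \leq y$ coordinatewise. By convexity and the reflection symmetries, $K$ is closed under decreasing any $|y_j|$, so $(z,e^u) \in K$. For the second inclusion, log-concavity gives $f(z,y) \geq e^{-a}$, and the same argument applies to the set $\{f \geq e^{-a}\}$.

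Now use $f(x) = \int_\R \mathbf{1}_{\{f(x) \geq e^{-a}\}}e^{-a}\,\dd a$, restrict to $y \in (0,\infty)^{n-2}$ by symmetry, and substitute $y = e^u$. This gives
\[
\mu(D_tK) = 2^{n-2}e^{t_1+t_2}\int_{\R^{n-2}}\int_\R \big|D_{-t'}L(u,a) \cap K(u-t'')\big|\, e^{\sum u_j - a}\,\dd a\,\dd u.
\]
By \eqref{eq:fibres} and Lemma \ref{lm:joint}, the integrand is log-concave jointly in $(t,u,a)$; if a fibre at one of the two endpoints is empty, the required inequality is trivial. Marginals of log-concave functions are log-concave by Pr\'ekopa's theorem \cite{Pre}, and the proof is complete. \hfill$\square$

\section{Obstructions to the strong B-property}

Since $|L \cap D_{-t}K| = e^{-\sum t_i}|D_tL \cap K|$, a body $L$ has the strong B-property exactly when $t \mapsto |D_tL \cap K|$ is log-concave for all symmetric convex $K$. For products with a cube, this forces a convexity statement in which no volumes appear.

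\begin{lemma}\label{lm:inclusion}
Let $L$ be a symmetric convex body in $\R^n$ such that $L \times [-1,1]^m$ has the strong B-property. For any $w_0,\ldots,w_m \in \R^n$, the set of pairs $(t,s) \in \R^n \times \R^m$ for which
\begin{equation}\label{eq:incl}
[-w_0,w_0] + \sum_{j=1}^m e^{s_j}[-w_j,w_j] \subset \operatorname{int}(D_tL)
\end{equation}
is convex.
\end{lemma}

\begin{proof}
Take two pairs satisfying \eqref{eq:incl}. Choose $\rho > 0$ so small that, with $C = [-w_0,w_0] + \rho B_2^n$, both satisfy
\begin{equation}\label{eq:inclC}
C + \sum_{j=1}^m e^{s_j}[-w_j,w_j] \subset D_tL.
\end{equation}
Let $K = \{(x,y) \in \R^n \times \R^m, \ x - \sum y_jw_j \in C\}$. For every $(t,s)$,
\[
\big|(D_tL \times D_s[-1,1]^m) \cap K\big| = \int_{D_s[-1,1]^m} \Big|D_tL \cap \Big(C + \sum y_jw_j\Big)\Big|\,\dd y \leq 2^m|C|e^{\sum s_j}.
\]
The integrand is continuous and $C$ is a convex body, so equality holds if and only if \eqref{eq:inclC} does. The left side is log-concave and the right side is log-affine. Equality at the two given pairs therefore forces equality on the segment joining them. So \eqref{eq:inclC}, and with it \eqref{eq:incl}, holds on this segment.
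\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let first $n = 3$. We apply Lemma \ref{lm:inclusion} with $L = B_1^2$, $m=1$, $w_0 = (1,1)$ and $w_1 = (1,-1)$. These vectors form the matrix classically used to show that M. Riesz's convexity theorem \cite{Rie} does not hold in the whole range of exponents over the reals.

Take $e^s = u \in (0,1]$ and $D_t = \diag(R,R/u)$, so that
\[
D_tB_1^2 = \{x \in \R^2, \ |x_1| + u|x_2| \leq R\}.
\]
At the vertices $w_0 + uw_1$ and $w_0 - uw_1$, the norm $|x_1| + u|x_2|$ equals $1+2u-u^2$ and $1+u^2$ respectively. Thus \eqref{eq:incl} means that $R > g(u)$, where $g(u) = 1+2u-u^2$. The pair $(t,s)$ is linear in $(\log u,\log R)$, so the strong B-property would make $\log g$ a convex function of $\log u$. However,
\begin{equation}\label{eq:g}
g(1/4)\,g(1) = \frac{46}{16} < \frac{49}{16} = g(1/2)^2.
\end{equation}
Hence some symmetric convex set $K \subset \R^3$ violates the log-concavity of \eqref{eq:B} for $B_1^2 \times [-1,1]$. For $n > 3$ take $K \times [-1,1]^{n-3}$.
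\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bodies} (i)]
Write $x = (x_1,x')$. For $v \in \R^{n-1}$, $c > 0$ and $s \in \R$ let
\[
\phi(s) = \big|\{x \in L, \ |sx_1 + \scal{v}{x'}| \leq c\}\big|.
\]
The strong B-property applied to a slab shows that $\tau \mapsto \log\phi(e^\tau)$ is concave. This function has the finite limit $\log\phi(0)$ at $-\infty$, so it is nonincreasing. Hence $\phi(s) \leq \phi(0)$ for $s > 0$. Replacing $v$ by $-v$ gives the same for $s < 0$.

Integrating against $2ce^{-c^2}\dd c$, we see that $s \mapsto \int_L e^{-(sx_1+\scal{v}{x'})^2}\dd x$ has a maximum at $0$. Its derivative there vanishes, that is
\[
\int_{\R^{n-1}} m(x')\scal{v}{x'}e^{-\scal{v}{x'}^2}\dd x' = 0, \qquad \text{where } \ m(x') = \int_\R x_1\mathbf{1}_L(x_1,x')\,\dd x_1.
\]
Expanding in powers of $v$ shows that $m$ is orthogonal to all odd polynomials. It is an odd function, so it is orthogonal to the even ones as well. Being bounded and compactly supported, it vanishes almost everywhere. Thus almost every chord of $L$ parallel to $e_1$ has its midpoint on $e_1^\perp$, and $L$ is invariant under $x_1 \mapsto -x_1$. The other coordinates are treated alike. The converse for $n = 2$ is contained in Theorem \ref{thm:main}.
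\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bodies} (ii)]
By (i), $L$ is unconditional. Suppose that it is not a box. A convex body is the intersection of its supporting half-spaces at regular boundary points. So there is a point $x \in \partial L$ with a unique outer normal $\nu$, and $\nu$ has at least two nonzero coordinates. By unconditionality, $x_i\nu_i > 0$ whenever $\nu_i \neq 0$.

Assume that $\nu_1 \neq 0$. We identify $(\xi,\eta) \in \R^2$ with the point $(\xi x_1,\eta x_2,\ldots,\eta x_n)$ and let $N(\xi,\eta)$ be its norm with respect to $L$. Then $N$ is an unconditional norm on $\R^2$ and $N(1,1) = 1$. It is differentiable at $(1,1)$, with gradient $(p,q)$ satisfying $p,q > 0$. Since $\xi \mapsto N(\xi,1)$ is even and convex with positive slope at $1$, we have $N(\xi,1) < 1$ for $|\xi| < 1$.

Fix $\varepsilon > 0$ such that $N(0,1+2\varepsilon) < 1$. Then fix $\alpha > 0$ so small that
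\begin{equation}\label{eq:alpha}
\alpha^2p - 4\alpha\varepsilon q + 4\alpha^2\varepsilon^2q < 0.
\end{equation}
For small $\delta > 0$ put $\beta = (1-2\alpha\varepsilon\delta)/(1-\delta)$ and
\begin{align*}
w_0 &= (\delta,1), & w_1 &= \big(\tfrac{1-\delta}{2},\varepsilon\big), & w_2 &= \big(\tfrac{1-\delta}{2},-\varepsilon\big), \\
c_0 &= 2\alpha\varepsilon, & c_1 &= \beta-\alpha, & c_2 &= \beta+\alpha.
\end{align*}
Then $\sum w_j = (1,1)$ and $\sum c_jw_j = (1,0)$. The other sums $w_0 \pm w_1 \pm w_2$ are $(2\delta-1,1)$ and $(\delta,1\pm2\varepsilon)$, and they have norm less than $1$ if $\delta$ is small. Consider the zonogon and the point
\[
Z_\tau = \diag(e^{-\tau},1)\sum_{j=0}^2 e^{c_j\tau}[-w_j,w_j], \qquad z(\tau) = \diag(e^{-\tau},1)\sum_{j=0}^2 e^{c_j\tau}w_j.
\]
Differentiating, we get $z(0) = (1,1)$, $z'(0) = 0$ and $z''(0) = \sum c_j^2w_j - (1,0)$. As $\delta \to 0$, the product $\scal{(p,q)}{z''(0)}$ tends to
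\[
4\alpha^2\varepsilon^2q + (1-\alpha)^2\Big(\frac p2 + \varepsilon q\Big) + (1+\alpha)^2\Big(\frac p2 - \varepsilon q\Big) - p,
\]
which is the left side of \eqref{eq:alpha}. Fix $\delta$ so small that this product is negative as well. Then
\[
N(z(\tau)) = 1 + \tfrac12\scal{(p,q)}{z''(0)}\tau^2 + o(\tau^2) < 1
\]
for all small $\tau \neq 0$. The vertices of $Z_\tau$ other than $\pm z(\tau)$ have norm less than $1$ by continuity. Thus $Z_\tau \subset \operatorname{int} L$ for all small $\tau \neq 0$, but not for $\tau = 0$.

On the other hand, the inclusion $Z_\tau \subset \operatorname{int} L$ is \eqref{eq:incl} with
\[
s = \tau(c_1-c_0,\,c_2-c_0), \qquad t = \tau(1-c_0,\,-c_0,\ldots,-c_0).
\]
This contradicts Lemma \ref{lm:inclusion}.
\end{proof}

\section{Volume of sections}\label{sec:sections}

\begin{proof}[Proof of Theorem \ref{thm:sections}]
If $\|\cdot\|$ is an unconditional norm, then $t \mapsto \|D_tv\|$ is log-convex for every $v$. Indeed, it is the supremum of the log-convex functions $\sum |v_iw_i|e^{t_i}$ over all $w$ in the dual unit ball.

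If $H$ is spanned by a unit vector $v$, then $\vol_H(D_tL \cap H) = 2/\|D_{-t}v\|_L$, which is log-concave. Now let $H = v^\perp$ for a unit vector $v$. By Busemann's theorem \cite{Bus}, the formula $\|\xi\| = \|\xi\|_2/\vol_{n-1}(L \cap \xi^\perp)$ defines a norm, and this norm is unconditional because $L$ is. We have $D_tL \cap v^\perp = D_t(L \cap (D_tv)^\perp)$, and $D_t$ multiplies volume in $(D_tv)^\perp$ by $\det D_t/\|D_tv\|_2$. Therefore
\[
\vol_H(D_tL \cap H) = \frac{\det D_t}{\|D_tv\|},
\]
which is log-concave too.

For the negative part, start with $n = 4$, $k = 2$ and
\[
L = B_1^2 \times [-1,1]^2, \qquad H = \{(y_0+y_1,\,y_0-y_1,\,y_0,\,y_1), \ y_0,y_1 \in \R\}.
\]
For $0 < u \leq 1$, the area of the section of $\diag(R,R/u,1,u)L$ by $H$ is a constant multiple of
\[
A(u,R) = \big|\{(y_0,y_1), \ |y_0| \leq 1, \ |y_1| \leq u, \ |y_0+y_1| + u|y_0-y_1| \leq R\}\big|.
\]
By the computation in the proof of Theorem \ref{thm:sharp}, $A(u,R) = 4u$ if $R \geq g(u)$, and $A(u,R) < 4u$ otherwise. In view of \eqref{eq:g},
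\[
A\Big(\frac14,\frac{23}{16}\Big) = 1, \qquad A(1,2) = 4, \qquad A\Big(\frac12,\sqrt{\frac{23}{8}}\Big) < 2.
\]
So $A$ is not log-concave in $(\log u,\log R)$. For general $2 \leq k \leq n-2$, take $L \times [-1,1]^{n-4}$ and $H \times \R^{k-2} \times \{0\}^{n-k-2}$.
\end{proof}

Invariance under permutations of coordinates does not help. Take the body $B_\infty^{2m+2} \cap mB_1^{2m+2}$, and repeat each of the first two coordinates $m$ times, both in $H$ and in the dilation above. In the coordinates $(y_0,y_1)$, the areas of the sections converge to $A(u,R)$ as $m \to \infty$. Hence they are not log-concave for large $m$.

We finish with the conjecture from \cite{NT}. The theorem of \cite{OAI} states that for symmetric convex bodies $K_0,K_1$ in $\R^k$ and $\lambda \in (0,1)$,
\begin{equation}\label{eq:logBM}
\big|\{x, \ \scal{x}{\theta} \leq h_{K_0}(\theta)^{1-\lambda}h_{K_1}(\theta)^{\lambda} \text{ for all } \theta\}\big| \geq |K_0|^{1-\lambda}|K_1|^{\lambda}.
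\end{equation}
The deduction below is the mixture argument of \cite{ENT, NT, Sar2}, with boxes in place of Gaussians.

\begin{proposition}
Let $H$ be a $k$-dimensional subspace of $\R^n$ and let $0 < p \leq \infty$. If \eqref{eq:logBM} holds in $\R^k$, then $t \mapsto \vol_H(D_tB_p^n \cap H)$ is log-concave.
\end{proposition}

\begin{proof}
Let $\Psi(s) = \vol_H(D_sB_\infty^n \cap H)$. The support function of $D_sB_\infty^n \cap H$ at the orthogonal projection of $\pm e_i$ onto $H$ is at most $e^{s_i}$. So \eqref{eq:logBM}, applied in $H$, shows that $\Psi$ is log-concave. This is the case $p = \infty$. For $p < \infty$, the identity $e^{-|x|^p} = \int_\R \mathbf{1}_{\{|x| \leq e^{s/p}\}}e^{s-e^s}\dd s$ gives
\[
\Gamma\Big(1+\frac kp\Big)\vol_H(D_tB_p^n \cap H) = \int_H e^{-\sum |e^{-t_i}x_i|^p}\dd x = \int_{\R^n} \Psi\Big(t+\frac sp\Big)e^{\sum (s_i-e^{s_i})}\dd s.
\]
The last integrand is log-concave in $(t,s)$, so Pr\'ekopa's theorem applies.
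\end{proof}

\begin{thebibliography}{99}

\bibitem{BLYZ}
B\"or\"oczky, K., Lutwak, E., Yang, D., Zhang, G.,
The log-Brunn-Minkowski inequality.
\emph{Adv. Math.} 231 (2012), 1974--1997.

\bibitem{BI}
Burago, D., Ivanov, S.,
Minimality of planes in normed spaces.
\emph{Geom. Funct. Anal.} 22 (2012), 627--638.

\bibitem{Bus}
Busemann, H.,
A theorem on convex bodies of the Brunn-Minkowski type.
\emph{Proc. Nat. Acad. Sci. U.S.A.} 35 (1949), 27--31.

\bibitem{CFM}
Cordero-Erausquin, D., Fradelizi, M., Maurey, B.,
The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems.
\emph{J. Funct. Anal.} 214 (2004), 410--427.

\bibitem{CR1}
Cordero-Erausquin, D., Rotem, L.,
Several results regarding the (B)-conjecture.
\emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2256, Springer, 2020.

\bibitem{CR2}
Cordero-Erausquin, D., Rotem, L.,
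Improved log-concavity for rotationally invariant measures of symmetric convex sets.
\emph{Ann. Probab.} 51 (2023), 987--1003.

\bibitem{ENT}
Eskenazis, A., Nayar, P., Tkocz, T.,
Gaussian mixtures: entropy and geometric inequalities.
\emph{Ann. Probab.} 46 (2018), 2908--2945.

\bibitem{LB}
Livne Bar-on, A.,
The (B) conjecture for uniform measures in the plane.
arXiv:1311.6584.

\bibitem{Lu}
Lu, X.,
Logarithmic Brunn-Minkowski inequality under $n-2$ reflection symmetries.
arXiv:2608.20730.

\bibitem{NT}
Nayar, P., Tkocz, T.,
On a convexity property of sections of the cross-polytope.
arXiv:1810.02038.

\bibitem{OAI}
OpenAI,
The logarithmic Brunn-Minkowski conjecture.
Preprint, September 23, 2026, github.com/openai/math.

\bibitem{Pre}
Pr\'ekopa, A.,
On logarithmic concave measures and functions.
\emph{Acta Sci. Math. (Szeged)} 34 (1973), 335--343.

\bibitem{Rie}
Riesz, M.,
Sur les maxima des formes bilin\'eaires et sur les fonctionnelles lin\'eaires.
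\emph{Acta Math.} 49 (1927), 465--497.

\bibitem{Sar1}
Saroglou, Ch.,
Remarks on the conjectured log-Brunn-Minkowski inequality.
\emph{Geom. Dedicata} 177 (2015), 353--365.

\bibitem{Sar2}
Saroglou, Ch.,
More on logarithmic sums of convex bodies.
\emph{Mathematika} 62 (2016), 818--841.

\bibitem{Sch}
Schneider, R.,
\emph{Convex Bodies: The Brunn-Minkowski Theory.}
Second expanded edition, Cambridge University Press, 2014.

\end{thebibliography}
\end{document}
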